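\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}

\title[Measures and automorphisms at the Nivat threshold]{On invariant measures, automorphisms and complexity at the Nivat threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nivat's conjecture places the border of periodicity in the plane at $n^2$ patterns of size $n\times n$. We study subshifts that stay within a constant factor of this border, and we extend to them the main finiteness theorems on one-dimensional subshifts of linear complexity. Let $\beta=\liminf P_X(n)/n^2$ be finite. We prove that all but at most $8\beta$ ergodic measures of $X$ are nearly periodic, and that no non-trivial invariant measure is mixing. If $X$ is minimal and non-periodic, then every endomorphism is invertible and the shifts have index at most $\beta$ in the automorphism group. There are versions in every dimension, and examples show where the hypotheses are needed. The same method shows that every finitely generated group of automorphisms of a one-dimensional subshift of subquadratic complexity is virtually abelian. This threshold is optimal.
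\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Periodicity and complexity}

Throughout, $\A\subset\Z$ is a finite alphabet. The group $\Z^d$ acts on \emph{configurations} $x\in\A^{\Z^d}$ by the shifts $(T^ux)_z=x_{z+u}$. We call $x$ \emph{periodic} if $T^hx=x$ for at least one $h\neq0$. A \emph{subshift} is a non-empty, closed, shift-invariant set $X\subset\A^{\Z^d}$. It is \emph{transitive} if some orbit is dense and \emph{minimal} if all orbits are dense.

We write $|\cdot|$ for the maximum norm and put
\[
Q_n=\{0,\dots,n-1\}^d,\qquad B_r=\{z\in\Z^d:|z|\le r\}.
\]
The \emph{complexity} $P_X(n)$ is the number of patterns $x|_{Q_n}$ with $x\in X$, and $P_x(n)$ is the complexity of the orbit closure of $x$.

Morse and Hedlund \cite{MH} showed that a non-periodic sequence satisfies $P_x(n)>n$ for all $n$. Nivat \cite{Nivat} conjectured that a non-periodic planar configuration has more than $nk$ patterns of size $n\times k$, for all $n$ and $k$. Cyr and Kra proved this up to a factor $2$. We need their result only for squares.

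\begin{theorem}[Cyr and Kra \cite{CKnivat}]\label{thm:CK}
If $x\in\A^{\Z^2}$ and $P_x(n)\le n^2/2$ for some $n$, then $x$ is periodic.
\end{theorem}

Kari and Szabados \cite{KS} proved the conjectured inequality for all but finitely many rectangles. Colle \cite{Colle} combined their periodic decompositions with nonexpansive directions to restrict the form of a counterexample, and Colle and Garibaldi \cite{CG} treated rectangles of size $4\times n$.

These works are about the position of the border between periodic and non-periodic behaviour. Our subject is the dynamics just beyond that border, that is, the subshifts for which
\[
\beta(X):=\liminf_{n\to\infty}\frac{P_X(n)}{n^d}
\]
is finite. Self-similar and linearly repetitive subshifts belong to this class, as do codings of circle rotations by intervals. We neither use nor prove Nivat's conjecture.

\subsection{Linear complexity in dimension one}

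An \emph{endomorphism} of $X$ is a continuous map $X\to X$ that commutes with the shifts. The invertible ones form the group $\Aut(X)$. All measures in this paper are invariant Borel probability measures. For $d=1$ we write $\sigma=T^1$.

In dimension one the condition $\beta(X)<\infty$ has three well-known consequences.
\begin{enumerate}[(i)]
\item There are finitely many non-atomic ergodic measures. This is due to Boshernitzan \cite{Bosh} for minimal subshifts and to Cyr and Kra \cite{CKcount} in general.
\item Every ergodic measure is partially rigid, so no non-trivial measure is mixing. This is due to Creutz \cite{Creutz}, following Ferenczi \cite{Fer}.
\item If $X$ is minimal, then $\Aut(X)/\langle\sigma\rangle$ is finite. This is due to Cyr and Kra \cite{CKlinear} and to Donoso, Durand, Maass and Petite \cite{DDMP}; see also \cite{CQY}.
\end{enumerate}
The proofs use special words, Rauzy graphs or asymptotic pairs, which have no direct counterpart for $d\ge2$. To our knowledge, such conclusions were available in higher dimension only under structural hypotheses like self-similarity or linear repetitivity; see \cite{Sol,LP,Cab}. Theorem~\ref{thm:CK} was used in \cite{CKfree} to bound from below the complexity of a single free ergodic system.

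The theory of planar complexity also feeds back into dimension one. Using space-time diagrams, Cyr and Kra \cite{CKquad} proved that $\Aut(X)/\langle\sigma\rangle$ is a torsion group when $X$ is transitive and $\liminf P_X(n)/n^2=0$. This leaves a problem of Burnside type: is that group locally finite? Pavlov and Schmieding \cite{PS} showed that it is when the complexity is $n(\log\log n)^{o(1)}$ along a subsequence. Assuming Grigorchuk's gap conjecture, they reached complexity $o(n^{3/2}/\log n)$.

Without transitivity, $\Aut(X)$ is known to be amenable for complexity $o(n^2/\log n)$ \cite{PS}. Its finitely generated subgroups are known to be virtually abelian for complexity $O(n)$ \cite{CKlinear}.

\subsection{The algebraic viewpoint}

Let $R=\Q[t_1^{\pm1},\dots,t_d^{\pm1}]$ and let $K$ be its field of fractions. The ring $R$ acts on maps $c:\Z^d\to\Q$ by $(t^uc)_z=c_{z+u}$. The following result is the basis of the method of Kari and Szabados.

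\begin{theorem}[Kari and Szabados {\cite[Corollary 12]{KS}}]\label{thm:KS}
Let $c:\Z^d\to\Q$ take finitely many values, and suppose that $pc=0$ for some non-zero $p\in R$. Then there are non-zero, pairwise non-parallel vectors $h_1,\dots,h_m$ such that $(t^{h_1}-1)\cdots(t^{h_m}-1)c=0$.
\end{theorem}

We apply this viewpoint to all local functions at once. Let $M(X)$ be the space of locally constant functions $X\to\Q$. It is an $R$-module under $t^uf=f\circ T^u$. We call $f\in M(X)$ \emph{free} if $pf\neq0$ for all non-zero $p\in R$, and \emph{torsion} otherwise. We put
\[
V(X)=K\otimes_RM(X).
\]
The kernel of the natural map $M(X)\to V(X)$ consists of the torsion functions.

\subsection{Our contributions}

\begin{definition}
Let $X\subset\A^{\Z^d}$ be a subshift and let $\mu$ be an ergodic measure on $X$.
\begin{enumerate}[(i)]
\item $X$ is \emph{totally transitive} if every map $T^h$, $h\neq0$, has a dense orbit.
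\item $\mu$ is \emph{resonant} if the functions that are invariant under some $T^h$, $h\ne0$, span a dense subspace of $L^2(\mu)$.
\item $\mu$ is \emph{nearly periodic} if
\[
\sup_{h\neq0}\ \mu\{x: x_{jh}=x_0\text{ for all }j\in\Z\}=1.
\]
\item $\mu$ is \emph{partially rigid} if there are $c>0$ and vectors $h_j\to\infty$ such that $\liminf_j\mu(E\cap T^{-h_j}E)\ge c\,\mu(E)$ for all Borel sets $E$.
\end{enumerate}
\end{definition}

Our first three theorems extend the three one-dimensional results listed above.

\begin{theorem}\label{thm:measures}
Let $X\subset\A^{\Z^d}$ be a subshift with $\beta=\beta(X)<\infty$.
\begin{enumerate}[(i)]
\item If $X$ is infinite and totally transitive, then it has at most $2^d\beta$ ergodic measures.
\item In general, all but at most $2^d\beta$ ergodic measures on $X$ are resonant.
\item If $d=2$, all but at most $8\beta$ ergodic measures on $X$ are nearly periodic.
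\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:mixing}
Let $X\subset\A^{\Z^d}$ be a subshift with $\beta(X)<\infty$. Then every mixing measure on $X$ is a point mass. If $X$ is totally transitive, then every ergodic measure on $X$ is partially rigid.
\end{theorem}

\begin{theorem}\label{thm:aut}
Let $X\subset\A^{\Z^d}$ be a minimal subshift with $\beta(X)<\infty$. Suppose that $d=2$ and $X$ contains a non-periodic configuration, or that $d$ is arbitrary and $X$ is infinite and totally transitive. Then every endomorphism of $X$ is invertible, and
\[
[\Aut(X):\Z^d]\le\beta(X).
\]
\end{theorem}

The bound in Theorem~\ref{thm:aut} is attained in the plane for every positive integer value of $\beta$. In Theorem~\ref{thm:measures}(iii) the linear dependence on $\beta$ is correct, but we do not claim that the constants $2^d$ and $8$ are optimal (see Remark~\ref{rem:sharp}).

The next theorem settles the problem of Burnside type. It also raises the thresholds of \cite{CKlinear,PS} to the whole subquadratic range.

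\begin{theorem}\label{thm:oned}
Let $X\subset\A^{\Z}$ be a subshift with $\liminf P_X(n)/n^2=0$. Then every finitely generated subgroup of $\Aut(X)$ has a subgroup of finite index that preserves each $\sigma$-orbit. Consequently:
\begin{enumerate}[(i)]
\item every finitely generated subgroup of $\Aut(X)$ is virtually abelian, and $\Aut(X)$ is amenable;
\item if $X$ is transitive, then $\Aut(X)/\langle\sigma\rangle$ is locally finite.
\end{enumerate}
\end{theorem}

Both the virtual commutativity in (i) and statement (ii) fail for complexity $(n+1)^2$ (see Remark~\ref{rem:oned}). By \cite[Theorem 1.5]{PS}, every countable locally finite group occurs in (ii). Hence the groups $\Aut(X)/\langle\sigma\rangle$ of transitive subshifts of subquadratic complexity are exactly the countable locally finite groups.

Our last theorem shows that the differences between the statements above and their one-dimensional models cannot be avoided.

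\begin{theorem}\label{thm:examples}
Each of the following can be realised by a minimal subshift $X$ without periodic configurations.
\begin{enumerate}[(i)]
\item $d=2$, $\limsup P_X(n)/n^2\le2$, and $X$ has uncountably many ergodic measures.
\item $d=2$, $P_X(n)\le n^2\omega(n)$ for all large $n$, and $\Aut(X)$ contains $\Z^{D+1}$. Here the integer $D\ge1$ and the function $\omega(n)\to\infty$ are arbitrary.
\item $d\ge3$ is arbitrary, $\beta(X)=0$, and $\Aut(X)/\Z^d$ is infinite.
\end{enumerate}
\end{theorem}

The proofs rest on the fact that the translates of a free function are linearly independent, so that one free function accounts for about $n^d$ patterns. For measures, we look for free functions supported on statistically typical patterns. Different measures then account for different patterns. For automorphisms, the same count shows that $V(X)$ has finite dimension, and the automorphisms act on it as a linear group.

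Section~\ref{sec:background} collects the tools. Theorems~\ref{thm:measures} and~\ref{thm:mixing} are proved in Section~\ref{sec:measures}. Theorems~\ref{thm:aut}, \ref{thm:oned} and~\ref{thm:examples} are proved in Sections~\ref{sec:aut}, \ref{sec:oned} and~\ref{sec:examples}.

\section{Background}\label{sec:background}

\subsection{Results from the literature}

\begin{theorem}[Grandjean, Hellouin de Menibus and Vanier \cite{GHV}]\label{thm:GHV}
Suppose that every configuration of a subshift $X\subset\A^{\Z^2}$ is periodic. Then there is a finite set of non-zero vectors that contains a period of each configuration of $X$.
\end{theorem}

Burnside \cite{Burnside} proved that a subgroup of $\GL_N(\mathbb C)$ of finite exponent is finite. We use this in the following form.

\begin{lemma}\label{lem:burnside}
Every torsion subgroup of $\PGL_N(K)$ is finite.
\end{lemma}

\begin{proof}
The action by conjugation on matrices embeds the group in $\GL_{N^2}(K)$. The eigenvalues of its elements are roots of unity of degree at most $N^2$ over $K$. Cyclotomic polynomials remain irreducible over $K$, so only finitely many roots of unity occur. Thus the group has finite exponent. Since $K$ embeds in $\mathbb C$, Burnside's theorem applies.
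\end{proof}

We shall also use two elementary facts.

\begin{remark}\label{rem:elementary}
\emph{(a)} A two-sided sequence with finitely many values that satisfies a non-trivial linear recurrence is periodic. Indeed, a block of fixed length determines the sequence in both directions, and some block occurs twice.

\emph{(b)} Let $\Lambda$ have finite index in a group $\Gamma\cong\Z^d$. Then $\Q[\Gamma]$ is a domain that is integral over $\Q[\Lambda]$. Hence every non-zero element of $\Q[\Gamma]$ divides a non-zero element of $\Q[\Lambda]$.
\end{remark}

\subsection{Free functions}

\begin{lemma}\label{lem:torsion}
Let $f\in M(X)$ be torsion.
\begin{enumerate}[(i)]
\item If $X$ is totally transitive, then $f$ is constant.
\item If $\mu$ is an ergodic measure on $X$, then $f$ is a finite sum of elements of $L^2(\mu)$, each invariant under some $T^h$ with $h\neq0$.
\end{enumerate}
\end{lemma}

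\begin{proof}
In case (i), choose $x$ with dense orbit in $X$. In case (ii), choose $x$ whose orbit is dense in the support of $\mu$. Theorem~\ref{thm:KS}, applied to $z\mapsto f(T^zx)$, gives $\prod_i(t^{h_i}-1)f=0$ on the orbit closure of $x$.

For (i), suppose that $g\in M(X)$ and that $(t^h-1)g$ is constant, where $h\ne0$. The constant is zero because $g$ is bounded. So $g$ is $T^h$-invariant, and therefore constant. We may thus remove the factors $t^{h_i}-1$ one at a time.

For (ii), let $E_i$ be the orthogonal projection onto the $T^{h_i}$-invariant functions. The spectral measure of $f$ is carried by the characters that are trivial on some $h_i$. Therefore $\prod_i(1-E_i)f=0$, and expanding the product gives the result.
\end{proof}

In the plane, free functions exist without any transitivity. The two one-periodic configurations in the next proof are obtained as in \cite{KS}.

\begin{lemma}\label{lem:plane}
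If $X\subset\A^{\Z^2}$ contains a non-periodic configuration $x$, then $M(X)$ contains a free function.
\end{lemma}

\begin{proof}
If no non-zero polynomial annihilates $x$, then the symbol at the origin is a free function. Otherwise choose $h_1,\dots,h_m$ as in Theorem~\ref{thm:KS} with $m$ minimal. Then $m\ge2$. For $i=1,2$ put $c_i=\prod_{j\neq i}(t^{h_j}-1)x$, so that $c_i$ has period $h_i$. Let $\Lambda=\Z h_1+\Z h_2$.

We claim that $b\mapsto c_1(u_1+bh_2)$ is non-periodic for some $u_1\in\Z^2$. If not, then $(t^{Nh_2}-1)c_1=0$ for some $N\ge1$, because $\Lambda$ has finite index. The map $g=\prod_{j\ge3}(t^{h_j}-1)x$ then satisfies $(t^{Nh_2}-1)^2g=0$. Since $g$ is bounded, $(t^{Nh_2}-1)g=0$, which contradicts the minimality of $m$. In the same way, $a\mapsto c_2(u_2+ah_1)$ is non-periodic for some $u_2$. Call these two sequences $(\alpha_b)$ and $(\gamma_a)$.

There is $f\in M(X)$ with $f(T^zx)=c_1(z+u_1)\,c_2(z+u_2)$ for all $z$. It satisfies
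\[
f(T^{ah_1+bh_2}x)=\alpha_b\gamma_a.
\]
By Remark~\ref{rem:elementary}(a), the shifts of $\alpha$ are linearly independent, and so are those of $\gamma$. Hence no non-zero element of $\Q[\Lambda]$ annihilates $f$. By Remark~\ref{rem:elementary}(b), $f$ is free.
\end{proof}

\subsection{Counting patterns}

Suppose that $X$ is minimal and that $\phi\neq\psi$ are endomorphisms. The set $\{x:\phi x=\psi x\}$ is closed and invariant, so it is empty. By compactness there is $n_0$ such that
\begin{equation}\label{eq:separate}
\phi x\text{ and }\psi x\text{ differ on }z+B_{n_0}\qquad\text{for all }x\in X,\ z\in\Z^d.
\end{equation}
Minimality also makes every endomorphism surjective.

\begin{lemma}\label{lem:count}
Let $f_1,\dots,f_j\in M(X)$ be linearly independent over $R$, and suppose that they depend only on $x|_{B_r}$.
\begin{enumerate}[(i)]
\item We have $P_X(n+2r)\ge jn^d$ for all $n$. In particular, $\dim_KV(X)\le\beta(X)$.
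\item Suppose that $X$ is minimal and that $\phi_1,\dots,\phi_k$ are distinct endomorphisms with $f_i\circ\phi_l=f_i$ for all $i,l$. Then $jk\le\beta(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $jn^d$ functions $f_i\circ T^u$, with $u\in Q_n$, are linearly independent over $\Q$. So the tuple $\Phi(x)=(f_i(T^ux))_{i,u}$ takes at least $jn^d$ values. It is determined by the pattern of $x$ on the cube $Q_n+B_r$, and (i) follows.

In (ii), the points $\phi_1x,\dots,\phi_kx$ all give the same value of $\Phi$. For large $n$ their patterns on $Q_n+B_r$ are pairwise distinct, by \eqref{eq:separate}. Hence each value of $\Phi$ comes from at least $k$ patterns, and $P_X(n+2r)\ge jkn^d$.
\end{proof}

\section{Preliminaries and proof of Theorems \ref{thm:measures} and \ref{thm:mixing}}\label{sec:measures}

For a pattern $w$ we denote by $[w]\subset X$ its cylinder and by $1_w\in M(X)$ the indicator function of $[w]$.

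\subsection{Typical patterns}

As in \cite{Bosh,CKcount}, we tell measures apart by the statistics of finite patterns. Let $\mu_1,\dots,\mu_k$ be distinct ergodic measures on $X$. A vector space over $\Q$ is not a finite union of proper subspaces, so some $g\in M(X)$ has pairwise distinct integrals $a_i=\int g\,d\mu_i$. Fix disjoint open intervals $I_i\ni a_i$, and let $g$ depend only on $x|_{B_r}$. The \emph{mean} of a pattern $x|_C$ on a cube $C$ is the average of $g(T^zx)$ over those $z$ with $z+B_r\subset C$.

Fix an integer $L\ge2$. For large $n$ put
\[
m=\lfloor n/(2L)\rfloor,\qquad s=Lm,\qquad \ell=s-m.
\]
A pattern of $X$ on $Q_s$ is \emph{$i$-typical} if its restriction to every cube of side $m$ inside $Q_s$ has mean in $I_i$. We have
\begin{equation}\label{eq:typical}
\mu_i\{x: x|_{Q_s}\text{ is }i\text{-typical}\}\longrightarrow1\qquad(n\to\infty).
\end{equation}
To see this, cover $Q_s$ by a grid of cubes of side $\lfloor\delta m\rfloor$, where $\delta>0$ is small and fixed. The number of these cubes is bounded. By the mean ergodic theorem, with probability tending to $1$ the average of $g$ on each of them is within $\delta$ of $a_i$. Every cube of side $m$ is a union of grid cubes up to a proportion $O(\delta)$ of its points, and \eqref{eq:typical} follows.

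Let $\mathcal P_i$ be the set of patterns $x|_{Q_n}$, $x\in X$, for which $(T^zx)|_{Q_s}$ is $i$-typical for some $z\in Q_\ell$. This makes sense because $Q_\ell+Q_s\subset Q_n$.

\begin{lemma}\label{lem:disjoint}
Suppose that $\kappa>0$ and that, for every $L$ and every $i$, we have $|\mathcal P_i|\ge\kappa\ell^d-1$ for all large $n$. Then $k\le2^d\beta(X)/\kappa$.
\end{lemma}

\begin{proof}
The cube $C=\{\ell,\dots,s-1\}^d$ has side $m$ and lies in $z+Q_s$ for every $z\in Q_\ell$. So each pattern in $\mathcal P_i$ has its mean on $C$ in $I_i$. The sets $\mathcal P_i$ are therefore disjoint, and $k(\kappa\ell^d-1)\le P_X(n)$. Since $\ell/n\to(L-1)/(2L)$, we get
\[
k\kappa\Big(\frac{L-1}{2L}\Big)^d\le\beta(X).
\]
Now let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:measures}}

\begin{claim}\label{claim:free}
If $1_w$ is free for some $i$-typical pattern $w$, then $|\mathcal P_i|\ge\ell^d$.
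\end{claim}

Indeed, the functions $1_w\circ T^z$, with $z\in Q_\ell$, are linearly independent. They depend only on $x|_{Q_n}$, and they vanish unless this pattern lies in $\mathcal P_i$.
\medbreak

For (i), note that at least two letters occur in $X$. Hence no non-empty cylinder has a constant indicator function, and all these indicators are free by Lemma~\ref{lem:torsion}(i). Typical patterns exist by \eqref{eq:typical}. So Claim~\ref{claim:free} and Lemma~\ref{lem:disjoint}, with $\kappa=1$, give $k\le2^d\beta$.

For (ii), suppose that no $\mu_i$ is resonant. It is enough to check the hypothesis of Claim~\ref{claim:free} for each $i$ and all large $n$. Suppose instead that, for infinitely many $n$, all $i$-typical patterns have torsion indicators. Let $f\in M(X)$ depend only on coordinates in some $Q_{s_0}$. For these $n$, once $s\ge s_0$, the function
\[
f\cdot\sum_{w\ i\text{-typical}}1_w
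\]
is a linear combination of torsion indicators. It tends to $f$ in $L^2(\mu_i)$ by \eqref{eq:typical}. Every element of $M(X)$ is a translate of such an $f$, so the torsion functions span a dense subspace of $L^2(\mu_i)$. By Lemma~\ref{lem:torsion}(ii), $\mu_i$ is resonant, a contradiction.

For (iii), let $d=2$ and suppose that no $\mu_i$ is nearly periodic. Fix $i$. For $x\in X$ define a configuration $\hat x$, with one additional letter $*$, by
\[
\hat x_z=\begin{cases}x_z&\text{if }(T^zx)|_{Q_s}\text{ is }i\text{-typical},\\ *&\text{otherwise.}\end{cases}
\]

\begin{claim}
If $n$ is large, then $\hat x$ is non-periodic for some $x\in X$.
\end{claim}

Indeed, suppose that every $\hat x$ is periodic. The countably many sets $\{x:T^h\hat x=\hat x\}$, $h\neq0$, are invariant and cover $X$. One of them therefore has full $\mu_i$-measure. If $x$ belongs to that set and $x|_{Q_s}$ is $i$-typical, then $\hat x_{jh}=\hat x_0\ne*$, and so $x_{jh}=x_0$, for all $j$. Hence
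\[
\mu_i\{x:x_{jh}=x_0\text{ for all }j\}\ge\mu_i\{x:x|_{Q_s}\text{ is }i\text{-typical}\}.
\]
The left side is bounded away from $1$, uniformly in $h$. For large $n$ this contradicts \eqref{eq:typical}.
\medbreak

By Theorem~\ref{thm:CK}, such an $\hat x$ has more than $\ell^2/2$ patterns on $Q_\ell$. Each of them, apart from the one that consists only of stars, is the image of a pattern in $\mathcal P_i$ under a fixed map. Thus $|\mathcal P_i|\ge\ell^2/2-1$, and Lemma~\ref{lem:disjoint} with $\kappa=1/2$ gives $k\le8\beta$. \qed

\subsection{Proof of Theorem \ref{thm:mixing}}

The main step is topological. At infinitely many scales, a bounded number of vectors is enough to find a repetition near the origin in every configuration.

\begin{proposition}\label{prop:returns}
Let $X$ be infinite and totally transitive, with $\beta=\beta(X)<\infty$. There is an integer $C$ such that, for infinitely many $m$, some set $H_m\subset\Z^d\setminus\{0\}$ with $|H_m|\le C$ has the following property. For every $x\in X$ there are $h\in H_m$ and $p\in B_{Cm}$ such that $x$ and $T^hx$ agree on $p+B_{9m}$.
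\end{proposition}

\begin{proof}
Take a large $n$ with $P_X(n)\le(\beta+1)n^d$, and let $m=\lfloor(n-1)/42\rfloor$. A pattern $w$ on $B_{20m}$ \emph{occurs in $x$ at $p$} if $T^px\in[w]$. Let $\mathcal W$ be a maximal set of patterns of $X$ on $B_{20m}$ with the following property: two distinct members never occur in the same point of $X$ at positions within distance $2m$ of each other.

For $w\in\mathcal W$, consider the patterns of $X$ on $B_{21m}$ in which $w$ occurs at some $p\in B_m$. As in Claim~\ref{claim:free}, there are at least $(2m+1)^d$ of them, because $1_w$ is free. These sets of patterns are disjoint for distinct members of $\mathcal W$. Since $42m+1\le n\le42(2m+1)$, we obtain
\[
|\mathcal W|\le k:=\lfloor42^d(\beta+1)\rfloor.
\]
By maximality, every pattern of $X$ on $B_{20m}$ either belongs to $\mathcal W$ or occurs somewhere within distance $2m$ of a member of $\mathcal W$. So for all $x\in X$ and $z\in\Z^d$ there are $W\in\mathcal W$ and $p\in z+B_{2m}$ with
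\begin{equation}\label{eq:cover}
x_{p+y}=W_y\qquad\text{for all }y\in B_{18m}.
\end{equation}

Call $\delta\in B_{9m}$ an \emph{offset} of a pair $(W,W')\in\mathcal W^2$ if $W_{\delta+y}=W'_y$ for all $y\in B_{9m}$. For each pair with more than one offset, fix two distinct offsets $\delta,\delta'$ and put $\delta'-\delta$ in $H_m$. Put in $H_m$ also all non-zero sums of at most $k$ vectors, each of which is the unique offset of some pair. The size of $H_m$ is bounded in terms of $k$.

Let $x\in X$. For $0\le i\le k$, apply \eqref{eq:cover} at $z=(5im,0,\dots,0)$ to get $W_i$ and $p_i$. The vector $p_{i+1}-p_i$ lies in $B_{9m}$, has positive first coordinate, and is an offset of $(W_i,W_{i+1})$.

Suppose that one of these pairs has more than one offset, and let $\delta,\delta'$ be the two that we fixed. Then $x$ and $T^{\delta'-\delta}x$ agree on $p_i+\delta+B_{9m}$.

Otherwise, choose $i<j$ with $W_i=W_j$. Then $h=p_j-p_i$ is a non-zero sum of at most $k$ unique offsets, so $h\in H_m$. Moreover, $x$ and $T^hx$ agree on $p_i+B_{18m}$.

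In both cases the centre of the cube has norm at most $(5k+11)m$.
\end{proof}

Let $X$ be totally transitive and let $\mu$ be ergodic. A finite totally transitive subshift is a single point, so we may assume that $X$ is infinite. For $m$ as in Proposition~\ref{prop:returns}, put
\[
E_{m,h}=\{x: x=T^hx\text{ on }B_m\}.
\]
For every $x$ there is $h\in H_m$ such that $T^zx\in E_{m,h}$ for at least $|B_{8m}|$ points $z\in B_{(C+8)m}$. Integrating over $x$, we find $h_m\in H_m$ such that $E_m:=E_{m,h_m}$ satisfies
\[
\mu(E_m)\ge c:=C^{-1}(C+8)^{-d}.
\]

If $h_m$ takes some value $h$ infinitely often, then the invariant set $\{x:T^hx=x\}$ has positive measure, and hence full measure. In that case $\mu$ is partially rigid along the multiples of $h$.

Otherwise $h_m\to\infty$. Let $E$ be a clopen set that depends only on $x|_{B_r}$. For $z\in B_{m-r}$ we have
\[
\mu(E\cap T^{-h_m}E)=\mu(T^{-z}E\cap T^{-z-h_m}E)\ge\mu(T^{-z}E\cap E_m).
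\]
Averaging over $z$ and using the mean ergodic theorem, we get
\[
\liminf_m\mu(E\cap T^{-h_m}E)\ge c\,\mu(E).
\]
This extends to all Borel sets by approximation, so $\mu$ is partially rigid.

Finally, let $\mu$ be a mixing measure on an arbitrary $X$ with $\beta(X)<\infty$. Every $T^h$ with $h\neq0$ is ergodic, so the support of $\mu$ is totally transitive. By what we have proved, $\mu$ is partially rigid, and mixing gives $\mu(E)^2\ge c\,\mu(E)$ for all $E$. Hence $\mu$ has an atom. This atom is fixed by some $T^h$ with $h\ne0$, and it has full measure because $T^h$ is ergodic. \qed

\section{Preliminaries and proof of Theorem \ref{thm:aut}}\label{sec:aut}

\subsection{Finiteness}

In the next two results $X\subset\A^{\Z^d}$ is minimal, $\beta(X)<\infty$, and $M(X)$ contains a free function $f$. In particular $\Z^d$ acts faithfully, and $1\le\dim_KV(X)\le\beta(X)$ by Lemma~\ref{lem:count}(i).

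\begin{lemma}\label{lem:root}
For every endomorphism $\phi$ of $X$ there are $a\ge1$ and $b\in\Z^d$ such that $\phi^a=T^b$. In particular, $\phi$ is invertible.
\end{lemma}

\begin{proof}
Since $\phi$ is surjective, there are points $x^{(k)}\in X$, $k\in\Z$, with $\phi x^{(k)}=x^{(k+1)}$. Define $c:\Z^{d+1}\to\Q$ by $c(z,k)=f(T^zx^{(k)})$. As $V(X)$ has finite dimension, the functions $f,f\circ\phi,f\circ\phi^2,\dots$ are linearly dependent over $R$. So $c$ has a non-zero annihilator.

Theorem~\ref{thm:KS}, in dimension $d+1$, provides non-zero vectors $(h_i,k_i)$, $1\le i\le m$. Changing signs, we may assume that $k_i\ge0$. Put $\psi_i=T^{h_i}\phi^{k_i}$ and define
\[
f_0=f,\qquad f_i=f_{i-1}\circ\psi_i-f_{i-1}.
\]
Then $f_m$ vanishes on the orbit of $x^{(0)}$, and hence on $X$.

Let $i\ge1$ be the first index for which $f_i$ is torsion, and choose a non-zero $p\in R$ with $pf_i=0$. The function $g=pf_{i-1}$ is free and satisfies $g\circ\psi_i=g$. Since $g$ is free, $\psi_i$ is not a non-trivial shift, so $k_i\ge1$.

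All powers of $\psi_i$ fix $g$. By Lemma~\ref{lem:count}(ii), only finitely many of them are distinct. Since $\psi_i$ is surjective, some positive power of it is the identity. This gives the result.
\end{proof}

\begin{proposition}\label{prop:finite}
The shifts have finite index in $\Aut(X)$.
\end{proposition}

\begin{proof}
The group $\Aut(X)$ acts $K$-linearly on $V(X)$ by $g\mapsto g\circ\phi^{-1}$, and the shifts act as the scalars $t^u$. By Lemma~\ref{lem:root}, its image in $\PGL(V(X))$ is a torsion group. That image is finite by Lemma~\ref{lem:burnside}.

So a subgroup of finite index acts by scalars. Each such scalar $\lambda\in K$ satisfies an equation $\lambda^a=t^b$ with $a\ge1$, and unique factorisation gives $\lambda=\pm t^u$. Hence $\Z^dN$ has finite index in $\Aut(X)$, where $N$ is the kernel of the action on $V(X)$.

It remains to show that $N$ is finite. Let $\phi_1,\dots,\phi_k\in N$ be distinct. The functions $f\circ\phi_l-f$ are torsion, so a single non-zero $p\in R$ annihilates all of them. Then $pf$ is free and is fixed by every $\phi_l$. Lemma~\ref{lem:count}(ii) gives $k\le\beta(X)$.
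\end{proof}

\subsection{Proof of Theorem \ref{thm:aut}}

A free function exists by Lemma~\ref{lem:plane} in the planar case, and by Lemma~\ref{lem:torsion}(i) in the totally transitive case. So every endomorphism is invertible, and $k=[\Aut(X):\Z^d]$ is finite. We must show that $k\le\beta(X)$.

The subgroup $\Z^d$ is central, so the transfer $\phi\mapsto\phi^k$ is a homomorphism $\Aut(X)\to\Z^d$. Its kernel $F$ meets $\Z^d$ trivially and is therefore finite. The quotient $\Gamma=\Aut(X)/F$ is isomorphic to $\Z^d$, and the shifts form a subgroup of index $j=k/|F|$ in $\Gamma$.

\begin{claim}
There is a free function in $M(X)$ that is invariant under $F$.
\end{claim}

Indeed, suppose first that $X$ is infinite and totally transitive. Choose points $x,x'$ in different $F$-orbits, and a clopen set that contains $x$ and misses $Fx'$. The sum over $F$ of the translates of its indicator is invariant and non-constant. It is free by Lemma~\ref{lem:torsion}(i).

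Now suppose that $d=2$. By minimality, no configuration of $X$ is periodic. Choose $n_0$ such that \eqref{eq:separate} holds for all pairs of distinct elements of $F$. Define an $F$-invariant factor map $\pi$ from $X$ onto a subshift by
\[
\pi(x)_z=\big\{(T^z\phi x)|_{B_{n_0+1}}:\phi\in F\big\}.
\]
If $\pi(x)=\pi(x')$, then for each $z$ there is $\phi_z\in F$ with $x'=\phi_zx$ on $z+B_{n_0+1}$. By \eqref{eq:separate}, $\phi_z=\phi_{z'}$ whenever $|z-z'|=1$. So $x'\in Fx$.

In particular, if $\pi(x)$ had a period $h$, we would have $T^hx=\phi x$ for some $\phi\in F$, and then $T^{|F|h}x=x$. This is impossible. By Lemma~\ref{lem:plane} there is a free function on $\pi(X)$, and its composition with $\pi$ proves the claim.
\medbreak

Let $f$ be such a function. The group $\Gamma$ acts on the $F$-invariant functions. By Remark~\ref{rem:elementary}(b), no non-zero element of $\Q[\Gamma]$ annihilates $f$. So if $\gamma_1,\dots,\gamma_j$ represent the cosets of the shifts in $\Gamma$, the functions $f\circ\gamma_1,\dots,f\circ\gamma_j$ are linearly independent over $R$. All of them are fixed by $F$. Lemma~\ref{lem:count}(ii) now gives $k=j|F|\le\beta(X)$. \qed

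\section{Proof of Theorem \ref{thm:oned}}\label{sec:oned}

Here $d=1$. Let $G\subset\Aut(X)$ be generated by a finite symmetric set $S$. Enlarging $G$, we may assume that $\sigma\in S$. Choose $r_0\ge1$ such that $(gx)_0$ depends only on $x|_{B_{r_0}}$ for every $g\in S$. We write $|g|$ for word length and $f(x)=x_0$.

Let $O$ be the set of $g\in G$ for which there is a finite set $J\subset\Z$ such that
\begin{equation}\label{eq:O}
gx\in\{\sigma^bx:b\in J\}\qquad\text{for all }x\in X.
\end{equation}
This is an abelian normal subgroup of $G$. The first claim is proved with the space-time diagrams of \cite{CKquad}.

\begin{claim}\label{claim:power}
Every $g\in G$ has a positive power in $O$.
\end{claim}

Indeed, the configurations $(j,k)\mapsto(g^kx)_j$, with $x\in X$, form a planar subshift. Each of its patterns on $Q_n$ is determined by a word of $X$ of length $(2r_0|g|+1)n$. By hypothesis, and because $P_X$ is non-decreasing, for some $n$ there are at most $n^2/2$ such patterns.

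By Theorems~\ref{thm:CK} and~\ref{thm:GHV}, there is a finite set of pairs $(b,a)\neq(0,0)$ such that each $x\in X$ satisfies $\sigma^bg^ax=x$ for one of them. The points that use a pair with $a=0$ lie in a finite $g$-invariant set. Let $e\ge1$ be a common multiple of the non-zero values of $a$ and of the order of $g$ on this finite set. Then $g^e\in O$.

\begin{claim}\label{claim:dim}
The subspace $V\subset V(X)$ spanned by the functions $f\circ g$, $g\in G$, has finite dimension over $K$.
\end{claim}

Indeed, let $V_r$ be the span of those $f\circ g$ with $|g|\le r$. If $V_{r+1}=V_r$, then $V_r$ is $G$-invariant and equals $V$. If this never happens, then $\dim V_r\ge r$ for all $r$. Lemma~\ref{lem:count}(i) then gives $P_X((2r_0+1)r)\ge r^2$ for all $r$, contrary to the hypothesis.

\begin{claim}\label{claim:abelian}
There is a subgroup $G_1$ of finite index in $G$ whose image in $\GL(V)$ is abelian.
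\end{claim}

Indeed, let $g\in O$ and let $J$ be as in \eqref{eq:O}. The operator $g^*:v\mapsto v\circ g$ satisfies $\prod_{b\in J}(g^*-t^b)=0$ on $M(X)$, so it is diagonalisable on $V$. Since $O$ is abelian, $V$ is the direct sum of finitely many joint eigenspaces $V^{(i)}$ of $O$. Since $O$ is normal, $G$ permutes these spaces.

A subgroup of finite index therefore preserves every $V^{(i)}$. By Claim~\ref{claim:power}, its image in each $\PGL(V^{(i)})$ is a torsion group, and this image is finite by Lemma~\ref{lem:burnside}. So a subgroup $G_1$ of finite index acts by scalars on every $V^{(i)}$.
\medbreak

Let $N$ be the kernel of the action of $G_1$ on $V$.

\begin{claim}\label{claim:kernel}
There is $q\ge1$ such that every $N$-orbit in $X$ has at most $|\A|^q$ points.
\end{claim}

Indeed, choose $v_1,\dots,v_j\in M(X)$ whose images form a basis of $V$. The module $W=Rv_1+\dots+Rv_j$ is torsion-free. There is a non-zero $\Delta\in R$ such that $\Delta f\in W$ and $\Delta(v_i\circ g)\in W$ for all $i$ and all $g\in S$. By induction on word length,
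\[
\Delta^{|g|+1}(f\circ g)\in W\qquad\text{for all }g\in G.
\]

If $g\in N$, then $f\circ g-f$ is torsion. Hence $\Delta^{|g|+1}(f\circ g-f)$ is a torsion element of $W$, so it is zero. For each $x\in X$, the sequence $gx-x$ is thus annihilated by a power of $\Delta$. It is periodic by Remark~\ref{rem:elementary}(a). So it is a linear combination of sequences $(\zeta^i)_{i\in\Z}$, where $\zeta$ is a root of unity with $\Delta(\zeta)=0$.

Let $q$ be a common multiple of the orders of these finitely many roots of unity. It depends neither on $g$ nor on $x$, and $gx-x$ has period $q$. Therefore $gx$ is determined by $x$ and by $(gx)_0,\dots,(gx)_{q-1}$, which proves the claim.
\medbreak

The group $G_1$ is finitely generated, say by $g_1,\dots,g_m$. Since $G_1/N$ is abelian, each element of $G_1$ has the form $\nu g_1^{e_1}\cdots g_m^{e_m}$ with $\nu\in N$. Let $\Omega$ be the set of $\sigma$-orbits in $X$. By Claim~\ref{claim:power}, there is $e\ge1$ such that every $g_i^e$ acts trivially on $\Omega$. Together with Claim~\ref{claim:kernel}, this shows that every $G_1$-orbit in $\Omega$ has at most $|\A|^qe^m$ elements.

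A finitely generated group has only finitely many subgroups of a given finite index. So the intersection $G_2$ of the stabilisers in $G_1$ of the elements of $\Omega$ has finite index in $G$. This proves the main assertion.

On each $\sigma$-orbit, the elements of $G_2$ act as powers of $\sigma$. Hence $G_2$ is abelian. A group is amenable when all its finitely generated subgroups are, so (i) follows. If some orbit is dense, then $G_2\subset\langle\sigma\rangle$, and (ii) follows. \qed

\begin{remark}\label{rem:oned}
The following standard examples have $P_X(n)=(n+1)^2$.

Let $X$ be the product of two Sturmian subshifts with slopes $\alpha,\alpha'$, where $1,\alpha,\alpha'$ are rationally independent. Then $X$ is minimal, and $\tau=\sigma\times\mathrm{id}$ has infinite order modulo the shift. So (ii) fails.

Now let $X$ consist of the pairs of binary sequences in which each sequence contains at most one symbol $1$, and define $\tau$ in the same way. Let $\psi$ shift the points whose two symbols $1$ are in the same position, and let it fix all other points. The conjugates $\tau^k\psi\tau^{-k}$ have infinite order and disjoint supports. So $\tau$ and $\psi$ generate $\Z\wr\Z$, which is not virtually abelian.
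\end{remark}

\section{Preliminaries and proof of Theorem \ref{thm:examples}}\label{sec:examples}

All three examples come from one construction, in which every row is periodic but the periods are unbounded. It is related to Cassaigne's three-dimensional example \cite{Cassaigne}, which is built from periodic families of lines that do not meet.

\subsection{The construction}

Fix $D\ge1$, a function $\omega(n)\to\infty$, and distinct primes $p_0,\dots,p_{D-1}$. Fix also an infinite minimal one-dimensional subshift $Y$ with $P_Y(n)=o(n^2)$, and a point $y^*\in Y$.

For infinitely many $r$, the word $y^*|_{B_r}$ has no period smaller than $r$. To see this, let $\pi_r$ be its least period. This sequence is non-decreasing and unbounded. If $\pi_{r-1}<\pi_r<r$, then the theorem of Fine and Wilf \cite{FW}, applied to $y^*|_{B_{r-1}}$, shows that $\pi_{r-1}$ divides $\pi_r$. Then $\pi_{r-1}$ is also a period of $y^*|_{B_r}$, a contradiction. So $\pi_r\ge r$ whenever $\pi_r>\pi_{r-1}$.

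We choose integers $q_1,r_1,q_2,r_2,\dots$ in this order. We write
\[
N_k=\lcm(q_1,\dots,q_k),\qquad U_k=\{y\in Y:y=y^*\text{ on }B_{r_k}\},
\]
and we require the following.
\begin{enumerate}[(a)]
\item $q_k$ is a power of $p_{k\bmod D}$, and $q_{k+1}>\max(q_k,r_k)$.
\item $y^*|_{B_{r_k}}$ has no period smaller than $r_k$.
\item $r_{k+1}\ge2r_k$, and $r_{k+1}$ exceeds all gaps between consecutive visits of an orbit to $U_k$.
\item $kN_kP_Y(5n)\le n^2$ and $(D+3)N_k\le\omega(n)$ for all $n\ge r_k/2$.
\end{enumerate}
By (b), two visits of an orbit to $U_k$ are at least $r_k$ apart.

Choose $y\in Y$ outside the orbit of $y^*$. The \emph{level} $\lambda(j)$ of $j\in\Z$ is the largest $k$ with $\sigma^jy\in U_k$, or $0$ if there is no such $k$. Levels are finite. By (b) and (c), every positive level occurs.

Define a planar configuration $c$ as follows. The cell $(i,j)$ carries the letter $y_j$. If $\lambda(j)\ge1$ and $q_{\lambda(j)}$ divides $i$, it also carries a \emph{mark} of colour $\lambda(j)\bmod D$. Let $X$ be the orbit closure of $c$.

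A finite window of $c$ meets only rows of level at most some $k$. Its pattern recurs whenever the horizontal position modulo $N_k$ and a suitable finite block of $y$ recur. So it recurs with bounded gaps, and $X$ is minimal.

If $(a,b)$ is a period of $c$, then $b=0$ because $y$ is non-periodic, and $a=0$ because every $q_k$ divides $a$. By minimality, $X$ has no periodic configuration.

\begin{lemma}\label{lem:complexity}
We have $P_X(n)\le n^2\omega(n)$ for all large $n$. If $D=1$, then $\limsup P_X(n)/n^2\le2$.
\end{lemma}

\begin{proof}
Let $r_k/2\le n<r_{k+1}/2$. Consider an $n\times n$ window of $c$ whose first column is $i_0$.

Suppose first that all its rows have level at most $k$. The pattern is then determined by $i_0\bmod N_k$ and by a block of $y$ of length $n+2r_k\le5n$. By (d), there are at most $n^2/k$ such patterns.

Otherwise, exactly one row $j$ has level greater than $k$, since $n<r_{k+1}$. We have $\sigma^jy\in U_{k+1}$ and $n+r_k\le r_{k+1}$. So the position of this row in the window, for which there are $n$ choices, determines the letters of all rows and the levels of the other rows. The pattern is then determined by $i_0\bmod N_k$ and by the marks in row $j$. There are three possibilities for these marks.
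\begin{itemize}
\item The window contains no mark in row $j$.
\item It contains a mark and $\lambda(j)=k+1$. The first mark determines the others, so there are at most $n$ choices.
\item It contains a mark and $\lambda(j)\ge k+2$. The mark is unique because $q_{k+2}>r_{k+1}>n$, so there are at most $Dn$ choices.
\end{itemize}
Altogether,
\[
P_X(n)\le n^2/k+nN_k\big(1+(D+1)n\big)\le(D+3)N_kn^2\le n^2\omega(n).
\]

If $D=1$, then $N_k=q_k$ divides $q_{\lambda(j)}$, so a mark in row $j$ determines $i_0\bmod N_k$. In this case $P_X(n)\le n^2/k+n(N_k+2n)$. Condition (d) gives $N_k\le n/k$, and the second assertion follows.
\end{proof}

\begin{lemma}\label{lem:phi}
For $0\le e<D$, let $\phi_e$ move every mark of colour $e$ one cell to the left. Then $\phi_e\in\Aut(X)$, and $\phi_0,\dots,\phi_{D-1},T^{(0,1)}$ form a basis of a free abelian group.
\end{lemma}

\begin{proof}
In every point of $X$, each row has marks of at most one colour. So $\phi_e$ is well defined and continuous, and it commutes with the shifts.

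By the Chinese remainder theorem, there is an integer $a_k$ that is congruent to $1$ modulo those of $q_1,\dots,q_k$ that are powers of $p_e$, and to $0$ modulo the others. Then $T^{(a_k,0)}c\to\phi_ec$, so $\phi_e(X)\subset X$. The maps $\phi_e$ commute and their product is $T^{(1,0)}$. Hence they are invertible.

Suppose that $T^{(0,b)}\phi_0^{b_0}\cdots\phi_{D-1}^{b_{D-1}}$ fixes $c$. Then $b=0$ because $y$ is non-periodic. Moreover, $q_k$ divides $b_e$ for all $k\equiv e\pmod D$, so $b_e=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:examples}}

For (i), take $D=1$. Cecchi Bernales and Donoso \cite[Theorem 1.4]{CD} realise every metrisable Choquet simplex as the set of invariant measures of a Toeplitz subshift whose complexity grows more slowly than any given superlinear sequence. So we may choose $Y$ with $P_Y(n)=o(n^2)$ and with uncountably many ergodic measures. Reading the letters in column $0$ defines a factor map $X\to Y$, where $(1,0)$ acts trivially on $Y$. Every ergodic measure on $Y$ lifts to an ergodic measure on $X$. Lemma~\ref{lem:complexity} gives the bound on the complexity.

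Part (ii) follows from Lemmas~\ref{lem:complexity} and~\ref{lem:phi}, with $Y$ Sturmian.

For (iii), take $D=d$ and $\omega(n)=\log n$. Let $\Gamma\cong\Z^d$ be the group generated by $T^{(1,0)},T^{(0,1)},\phi_1,\dots,\phi_{d-2}$. The map $x\mapsto((\gamma x)_0)_{\gamma\in\Gamma}$ identifies $X$ with a minimal $\Z^d$-subshift $X'$. The action of $\Gamma$ is faithful by Lemma~\ref{lem:phi}, so $X'$ has no periodic configuration. We have
\[
P_{X'}(n)\le P_X(dn)=O(n^2\log n),
\]
so $\beta(X')=0$. By Lemma~\ref{lem:phi}, the automorphism $\phi_0$ has infinite order modulo $\Gamma$. \qed

\begin{remark}\label{rem:sharp}
Let $Y$ be Sturmian, and let $X_k$ consist of the planar configurations
\[
(i,j)\mapsto(y_{ki}\cdots y_{ki+k-1},\,y'_j),\qquad y,y'\in Y.
\]
This subshift is minimal and has no periodic configuration. Its complexity is $(kn+1)(n+1)$, so $\beta(X_k)=k$. Shifting $y$ by one step is an automorphism of order $k$ modulo $\Z^2$. Thus equality holds in Theorem~\ref{thm:aut}.

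The disjoint union of $k$ copies of $X_1$ has $\beta=k$ and has $k$ ergodic measures that are not nearly periodic. So the best constant in Theorem~\ref{thm:measures}(iii) lies between $1$ and $8$. Using the statement of Nivat's conjecture in place of Theorem~\ref{thm:CK}, the same proof gives $4$. We do not know whether the best constant is $1$, as it is in Boshernitzan's theorem.
\end{remark}

\end{document}
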